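\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fA}{{\sf A}}
\newcommand{\sL}{{\mathscr L}}
\newcommand{\C}{{\mathbf C}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Towers in dynamical alternating groups]{Towers in dynamical alternating groups, $\ell^2$-Betti numbers, stability, and property Gamma}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Kerr and Tucker-Drob that an infinite group lying between the alternating group and the topological full group of a Cantor action has vanishing $\ell^2$-Betti numbers, and that for an amenable acting group it is Jones--Schmidt stable, is inner amenable, and, if the action is topologically free, has property Gamma. Every conclusion is derived from one elementary lemma on permutations of a clopen tower. The stable action is an ergodic component of a generalized Bernoulli shift, and its stability sequence is given by a formula.
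\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Central sequences allow a nonamenable object to retain some amenable behavior. In a II$_1$ factor the existence of a nontrivial one is the property Gamma of Murray and von Neumann \cite{MvN43}. In an ergodic p.m.p.\ equivalence relation it is the stability of Jones and Schmidt, that is, absorption of the hyperfinite relation \cite{JS87}. For a group, each of these properties entails inner amenability \cite{Eff75,JS87}. They are easy to arrange by taking direct products, but much harder to find among finitely generated simple groups.

Kerr and Tucker-Drob \cite{KT23} found such examples in topological dynamics. Let $\Gamma\curvearrowright X$ be an action of a countable group on the Cantor set, and let $G$ be an infinite subgroup of the topological full group which contains Nekrashevych's alternating group $\fA(\Gamma,X)$ \cite{Nek19}. In Theorems~3.2, 4.8, and 5.5 and Section~6 of \cite{KT23} they proved that
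\begin{enumerate}
\item[(a)] all $\ell^2$-Betti numbers of $G$ vanish,
\item[(b)] if $\Gamma$ is amenable then $G$ is JS-stable,
\item[(c)] if $\Gamma$ is amenable then $G$ is inner amenable, and it has property Gamma when the action is also topologically free.
\end{enumerate}

Their three arguments are quite different from each other. For (a) they apply two criteria of Bader, Furman, and Sauer \cite{BFS14}, first to germ stabilizers and then to $G$. For (b) they choose stability sequences measurably over the stabilizers of an invariant measure and glue them along a hyperfinite relation. This uses the Ornstein--Weiss and Connes--Feldman--Weiss theorems, a realization theorem for invariant random subgroups, a permanence lemma for amenable relations, and Kida's extension \cite{Kid15} of the Jones--Schmidt criterion. For property Gamma they find a wreath product in $G$ by tiling and pigeonhole arguments and then apply the central limit theorem. Kerr and Petrakos \cite{KP23} later replaced this last step with the representation theory of finite alternating groups, and obtained the stronger McDuff property. For amenable $\Gamma$ one can now also deduce (a) from Tucker-Drob's vanishing theorem for inner amenable groups \cite{TD26}.

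In this paper we derive (a), (b), and (c), with no additional hypotheses, from a single observation (Lemma~\ref{L-tower}): the even permutations of a finite piece of a generic orbit lift to $G$, compatibly with conjugation by finitely many prescribed elements. Lifting along larger and larger pieces builds a locally finite subgroup whose conjugates have infinite intersections, which gives (a) (Theorem~\ref{T-Betti}). For (b) we label the points of a countable invariant set at random and let the four lowest labels on a F{\o}lner set select a double transposition (Theorem~\ref{T-stable}). For (c) we exponentiate the normalized sum of the $3$-cycles on a F{\o}lner set (Theorem~\ref{T-Gamma}). Beyond basic facts about dimension, hyperfiniteness, and ergodic decomposition, we quote only the standard characterizations of stability and property Gamma by central sequences. We do not reprove the McDuff property, or the separate construction of C$^*$-simple examples in \cite{KT23}.

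Several ingredients have earlier sources. Lemma~\ref{L-bounded} is essentially Lemma~3.1(i) of \cite{KT23}. In the topologically free case, the tower embedding and the approximate invariance of its set of $3$-cycles appear in the last proof of inner amenability in Section~6 of that paper. Normalized sums of permutations supported on F{\o}lner sets were recently used by Bashwinger and DeBonis \cite{BD26} to prove property Gamma for groups of permutations of a countable set, and our Section~\ref{S-Gamma} rests on the same idea. The moment bound there is a crude part of Kerov's central limit theorem for class sums \cite{Ker93,Hor98}. Selection by lowest random label is the min-hash device \cite{Bro97}, and the homological step in Section~\ref{S-Betti} is an easy case of Corollary~1.5 of \cite{BFS14}. What we add is chiefly the stability sequence of Section~\ref{S-stable}, the subgroup of Lemma~\ref{L-subgroup}, and the use of one tower for every conclusion.

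\section{Dynamical alternating groups and towers}

Let $\Gamma$ be a countable group acting by homeomorphisms on the Cantor set $X$. The action is {\it topologically free} if the points with trivial stabilizer are dense. The {\it topological full group} $[[\Gamma\curvearrowright X]]$ is the countable group of homeomorphisms that agree near each point with some element of $\Gamma$. Whenever $B$ is clopen and $s_1,s_2,s_3\in\Gamma$ are such that the sets $s_iB$ are pairwise disjoint, it contains the map which sends $s_1b\mapsto s_2b\mapsto s_3b\mapsto s_1b$ for $b\in B$ and fixes all other points. These maps generate the {\it alternating group} $\fA(\Gamma,X)$.

Throughout the paper $G$ is an infinite group with
\[
\fA(\Gamma,X)\subseteq G\subseteq[[\Gamma\curvearrowright X]],
\]
and $\Omega_1\subseteq\Omega_2\subseteq\cdots$ are finite sets which contain the identity and have union $G$. Orbits in $X$ are $\Gamma$-orbits, and each of them is $G$-invariant. We write $\sL G$ for the group von Neumann algebra, $\lambda_g$ for its canonical unitaries, and $\tau$ for its canonical trace.

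Call $x\in X$ {\it regular} if every element of $\Gamma$ which fixes $x$ is the identity near $x$. The same then holds for every element of $[[\Gamma\curvearrowright X]]$. The remaining points make up the union of the boundaries of the closed sets $\{x:sx=x\}$ for $s\in\Gamma$, so the regular points are dense by Baire's theorem. We fix a countable dense $\Gamma$-invariant set $Z$ of regular points. By density $G$ acts faithfully on $Z$.

\begin{lemma}\label{L-bounded}
If $G$ is not locally finite, then the orbits in $Z$ have unbounded cardinality.
\end{lemma}

\begin{proof}
Suppose that they all have at most $m$ points, and let $H\subseteq G$ be a finitely generated subgroup. The actions on these orbits give homomorphisms $H\to\Sym(m)$ which separate the elements of $H$. There are only finitely many homomorphisms $H\to\Sym(m)$, so $H$ is finite.
\end{proof}

For a finite set $E\subseteq Z$ and $h\in G$ put $E_h=E\cap h^{-1}E$. We regard the finite alternating group $\Alt(E)$ as a group of permutations of $Z$ fixing $Z\setminus E$. Thus $h\sigma h^{-1}\in\Alt(E)$ whenever $\sigma\in\Alt(E_h)$.

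\begin{lemma}\label{L-tower}
Let $E$ be a nonempty finite subset of an orbit in $Z$, and let $\Omega\subseteq G$ be finite. Then there are an embedding $\sigma\mapsto\widehat\sigma$ of $\Alt(E)$ into $\fA(\Gamma,X)$, an injection $e\mapsto e'$ of $E$ into $Z$, and pairwise disjoint sets $B_e\subseteq X$ for $e\in E$ such that
\begin{enumerate}
\item[(i)] $\widehat\sigma e=\sigma e$ and $\widehat\sigma e'=e'$ for all $\sigma\in\Alt(E)$ and $e\in E$,
\item[(ii)] $\widehat\sigma$ is the identity outside the union of the $B_e$ with $\sigma e\neq e$,
\item[(iii)] $he'=(he)'$ and $h\widehat\sigma h^{-1}=\widehat{h\sigma h^{-1}}$ for all $h\in\Omega$, $e\in E_h$, and $\sigma\in\Alt(E_h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in E$, and for each $e\in E$ choose $s_e\in\Gamma$ with $s_ex=e$. If $h\in\Omega$ and $e\in E_h$ then $s_{he}^{-1}hs_e$ fixes the regular point $x$. So $x$ has an open neighborhood $U$ such that the sets $s_eU$ are pairwise disjoint and
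\begin{equation}\label{E-germ}
hs_e=s_{he}\ \text{ on } U\qquad(h\in\Omega,\ e\in E_h).
\end{equation}
Since $X$ has no isolated points, we can pick $x'\in U\cap Z$ different from $x$, and then a clopen set $B\subseteq U$ containing $x$ but not $x'$. Set $B_e=s_eB$ and $e'=s_ex'$. Define
\[
\widehat\sigma(s_eb)=s_{\sigma e}b\qquad(e\in E,\ b\in B),
\]
and let $\widehat\sigma$ fix all other points. This is an injective homomorphism. It sends $3$-cycles to generators of $\fA(\Gamma,X)$, so its image lies in that group. Each $e'$ belongs to $s_eU\setminus B_e$ and hence lies outside the tower $\bigsqcup_{f\in E}B_f$. This gives (i), and (ii) is clear.

Evaluating (\ref{E-germ}) at $x'$ gives $he'=(he)'$. For $\sigma\in\Alt(E_h)$, $e\in E_h$, and $b\in B$ it gives
\[
h\widehat\sigma h^{-1}(s_{he}b)=h\widehat\sigma(s_eb)=hs_{\sigma e}b=s_{h\sigma e}b=\widehat{h\sigma h^{-1}}(s_{he}b).
\]
Both maps are the identity outside $\bigsqcup_{e\in E_h}hB_e=\bigsqcup_{e\in E_h}B_{he}$, so they are equal.
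\end{proof}

Amenability will be used only in the following form.

\begin{lemma}\label{L-Folner}
Suppose that $\Gamma$ is amenable and $G$ is not locally finite. For every finite $\Omega\subseteq G$ and $n\geq1$ there is a finite subset $E$ of an orbit in $Z$ such that $|E|\geq n$ and $|E\setminus E_h|\leq|E|/n$ for all $h\in\Omega$.
\end{lemma}

\begin{proof}
Take a finite symmetric set $S\subseteq\Gamma$ with $hx\in Sx$ for all $h\in\Omega$ and $x\in X$. By Lemma~\ref{L-bounded} we may enlarge $S$ so that the amenable group $\langle S\rangle$ has an orbit $O\subseteq Z$ with at least $n$ points. Push the indicator function of a F{\o}lner set of $\langle S\rangle$ forward along an orbit map. We get a nonzero finitely supported $f\geq0$ on $O$ with $\sum_{s\in S}\|sf-f\|_1\leq\|f\|_1/n$. Each side is the integral over $r>0$ of the same expression for the indicator function of $\{f>r\}$. Hence some nonempty level set $E$ satisfies $\sum_{s\in S}|sE\triangle E|\leq|E|/n$.

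The set $\partial E=\{e\in E:Se\not\subseteq E\}$ therefore has at most $|E|/n$ points, and it contains $E\setminus E_h$ for every $h\in\Omega$. If $\partial E$ is nonempty then $|E|\geq n$, and otherwise $E=O$.
\end{proof}

\section{$\ell^2$-Betti numbers}\label{S-Betti}

In this section $\Gamma$ need not be amenable. We use L\"uck's definition of the $k$th $\ell^2$-Betti number as the dimension of the $\sL G$-module $\Tor_k^{\C G}(\sL G,\C)$ \cite[Chapter~6]{Luc02}. Dimension is additive over short exact sequences and direct sums, and $(\sL G)p$ has dimension $\tau(p)$ for every projection $p\in\sL G$.

\begin{lemma}\label{L-subgroup}
There is a locally finite subgroup $L\subseteq G$ such that every finite intersection of conjugates of $L$ is infinite.
\end{lemma}

\begin{proof}
If $G$ is locally finite take $L=G$. Otherwise Lemma~\ref{L-bounded} provides, for each $n$, a set $D_n$ of $n$ points in a single orbit in $Z$. We construct finite subgroups $\{1\}=L_0\subseteq L_1\subseteq\cdots$ recursively. Given $L_{n-1}$, apply Lemma~\ref{L-tower} with $E=L_{n-1}\Omega_nD_n$ and $\Omega=L_{n-1}\cup\Omega_n$, and let $N_n$ be the image of $\Alt(E)$. As $E$ is $L_{n-1}$-invariant, (iii) shows that $L_{n-1}$ normalizes $N_n$. So $L_n:=L_{n-1}N_n$ is a finite group.

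Put $L=\bigcup_nL_n$. For $h\in\Omega_n$ we have $D_n\subseteq E_h$ at stage $n$, so by (iii) conjugation by $h$ carries the image of $\Alt(D_n)$ into $N_n$. Thus $\bigcap_{h\in\Omega_n}h^{-1}Lh$ has at least $n!/2$ elements. Every finite subset of $G$ lies in $\Omega_n$ for all large $n$, and the lemma follows.
\end{proof}

\begin{theorem}\label{T-Betti}
All $\ell^2$-Betti numbers of $G$ are zero.
\end{theorem}

\begin{proof}
Let $H\subseteq G$ be an infinite locally finite subgroup. For a finite subgroup $K\subseteq H$ we have $\C[G/K]\cong(\C G)p_K$, where $p_K=|K|^{-1}\sum_{g\in K}\lambda_g$. The module $\C[G/H]$ is the direct limit of these projective modules and so is flat. Moreover $\sL G\otimes_{\C G}\C[G/H]$ is a quotient of each $(\sL G)p_K$. Since $\tau(p_K)=1/|K|$, it has dimension zero.

Now take $L$ from Lemma~\ref{L-subgroup}, and consider the standard resolution of $\C$ by the modules $\C[(G/L)^{k+1}]$, whose differentials are the alternating sums of the face maps. The stabilizer of a tuple is a finite intersection of conjugates of $L$, so each term is a direct sum of modules $\C[G/H]$ as above. This flat resolution computes $\Tor$, and after tensoring with $\sL G$ all of its terms have dimension zero. Hence so do the homology modules.
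\end{proof}

\section{Jones--Schmidt stability}\label{S-stable}

Write $\mathcal R_0$ for the ergodic hyperfinite equivalence relation of type II$_1$. A free ergodic p.m.p.\ action is {\it stable} if its orbit relation $\mathcal R$ is isomorphic to $\mathcal R\times\mathcal R_0$, and a group with such an action is {\it JS-stable}. For an action $G\curvearrowright Y$ and a map $T:Y\to G$ set $T^0y=T(y)y$. The following criterion is Theorem~3.4 of \cite{JS87} combined with Remark~3.3 there (see also Section~3 of \cite{Kid15}).

\begin{theorem}[\cite{JS87}]\label{T-JS}
A free ergodic p.m.p.\ action $G\curvearrowright(Y,\nu)$ is stable provided that there are measurable sets $A_n\subseteq Y$ and measurable maps $T_n:Y\to G$, with each $T_n^0$ an automorphism of $(Y,\nu)$, such that
\begin{enumerate}
\item[(1)] $\nu(\{y:T_n(hy)\neq hT_n(y)h^{-1}\})\to0$ for every $h\in G$,
\item[(2)] $\nu(hA_n\triangle A_n)\to0$ for every $h\in G$,
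\item[(3)] $\nu(T_n^0C\triangle C)\to0$ for every measurable $C\subseteq Y$,
\item[(4)] $\nu(T_n^0A_n\triangle A_n)\not\to0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T-stable}
If $\Gamma$ is amenable then $G$ is JS-stable.
\end{theorem}

\begin{proof}
If $G$ is locally finite then its Bernoulli shift generates a hyperfinite relation, and $\mathcal R_0\cong\mathcal R_0\times\mathcal R_0$ by Dye's theorem \cite{Dye59}. So assume that it is not.

Let $\nu$ be the product of the Lebesgue measures on $[0,1]^Z$, and let $Y$ be the conull Borel set of injective maps $Z\to[0,1]$. The action $(gy)(z)=y(g^{-1}z)$ of $G$ on $Y$ preserves $\nu$, and it is free because $G$ acts faithfully on $Z$.

Fix $n\geq2$. By Lemma~\ref{L-Folner} take $E$ with $|E|\geq2^n$ and $|E\setminus E_h|\leq2^{-n}|E|$ for $h\in\Omega_n$, and apply Lemma~\ref{L-tower} to $E$ and $\Omega_n$. Each $y\in Y$ orders $E$ by the values $y(e')$. Let $e_1,\dots,e_4$ be the first four points in this order. They are functions of $y$, and each is uniformly distributed on $E$. Define
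\[
\sigma_y=(e_1\ e_2)(e_3\ e_4),\qquad T_n(y)=\widehat{\sigma_y},\qquad A_n=\{y:y(e_1)<y(e_2)\}.
\]
By (i), $T_n(y)$ fixes every $e'$, so $y$ and $T_n^0y$ select the same four points. Thus $T_n^0$ is a Borel involution. It is given piecewise by elements of $G$, so it preserves every $G$-invariant measure. Again by (i) it exchanges the labels at $e_1$ and $e_2$, whence
\begin{equation}\label{E-flip}
T_n^0A_n=Y\setminus A_n.
\end{equation}

Let $h\in\Omega_n$. Outside a set of measure at most $8\cdot2^{-n}$ we have $e_i(y)\in E_h$ and $e_i(hy)\in hE_h$ for $i=1,\dots,4$. By (iii) we have $(hy)((he)')=y(e')$ for $e\in E_h$, so $h$ carries the order defined by $y$ on $E_h$ to the order defined by $hy$ on $hE_h$. Outside the exceptional set it follows that $e_i(hy)=he_i(y)$ for each $i$. Then $T_n(hy)=hT_n(y)h^{-1}$ by (iii), and $hy\in A_n$ if and only if $y\in A_n$. The measures in (1) and (2) are therefore at most $8\cdot2^{-n}$.

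A given $z\in Z$ lies in at most one of the sets $B_e$. So by (ii) the probability that $T_n(y)$ moves $z$ is at most $4/|E|$. If $C$ depends on only $k$ coordinates, the measure in (3) is therefore at most $4k\cdot2^{-n}$.

It remains to pass to an ergodic measure. Fix a countable algebra $\mathscr C$ of sets, each depending on finitely many coordinates, which generates the Borel $\sigma$-algebra. The bounds above are summable in $n$. By monotone convergence, almost every ergodic component of $\nu$ thus satisfies (1) and (2) for all $h\in G$ and (3) for all $C\in\mathscr C$. It then satisfies (3) for all measurable $C$ by approximation, and (4) by (\ref{E-flip}). Theorem~\ref{T-JS} applies to any such component.
\end{proof}

\begin{remark}
If all orbits in $Z$ are infinite, as happens for minimal actions, then $G$ is transitive on each of them by Lemma~\ref{L-tower}(i), and so $\nu$ is already ergodic. In this case, for amenable $\Gamma$, the generalized Bernoulli shift $G\curvearrowright[0,1]^Z$ is itself stable.
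\end{remark}

\section{Property Gamma and inner amenability}\label{S-Gamma}

A countable ICC group $G$ has {\it property Gamma} if the II$_1$ factor $\sL G$ does. This is equivalent to the existence of a bounded sequence $(u_n)$ in $\sL G$ with $\|[u_n,b]\|_2\to0$ for all $b\in\sL G$ and $\|u_n-\tau(u_n)\|_2\not\to0$ \cite[Corollary~3.8]{Con74}. A group is {\it inner amenable} if it carries a conjugation-invariant mean which vanishes on finite sets.

\begin{proposition}\label{P-ICC}
If $\Gamma$ is infinite and the action is topologically free, then $G$ is ICC.
\end{proposition}

\begin{proof}
Regular points now have trivial stabilizer, so all orbits in $Z$ are infinite. Given $g\neq1$ in $G$, choose $z\in Z$ with $gz\neq z$. For any $w\in\Gamma z\setminus\{z,gz\}$, Lemma~\ref{L-tower}(i), applied to a four-point set containing $z$, $gz$, and $w$, gives $k\in G$ with $kz=z$ and $kgz=w$. Then $kgk^{-1}z=w$, so $g$ has infinitely many conjugates.
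\end{proof}

\begin{lemma}\label{L-moment}
Let $W$ be the set of $3$-cycles on a set $E$ with $m\geq6$ points. In $\sL\Alt(E)$ put $a=|W|^{-1/2}\sum_{w\in W}\lambda_w$, and let $\theta=10^{-3}$. Then $a=a^*$ and $|\tau(e^{i\theta a})|\leq1-\theta^2/5$.
\end{lemma}

\begin{proof}
Since $W=W^{-1}$ and $1\notin W$, we have $a=a^*$, $\tau(a)=0$, and $\tau(a^2)=1$. The number $|W|^2\tau(a^4)$ counts the quadruples in $W$ with product $1$. In such a quadruple no point is moved by exactly one of the cycles, so at most six points are moved altogether. A six-point set supports $40$ three-cycles. The count is thus at most $40^4\binom m6\leq40^4\binom m3^2\leq40^4|W|^2$, and by Cauchy--Schwarz
\[
\tau(|a|^3)\leq\tau(a^2)^{1/2}\tau(a^4)^{1/2}\leq1600.
\]
The inequality $|e^{it}-1-it+t^2/2|\leq|t|^3/6$ for real $t$ now yields
\[
|\tau(e^{i\theta a})|\leq1-\theta^2/2+1600\,\theta^3/6\leq1-\theta^2/5.\qedhere
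\]
\end{proof}

\begin{theorem}\label{T-Gamma}
If $\Gamma$ is amenable then $G$ is inner amenable. If moreover $G$ is ICC, and in particular if the action is topologically free, then $G$ has property Gamma.
\end{theorem}

\begin{proof}
If $G$ is locally finite, then the uniform measures on an exhausting sequence of finite subgroups witness inner amenability. In the ICC case $\sL G$ is then the hyperfinite II$_1$ factor, which has property Gamma \cite{MvN43}. So assume that $G$ is not locally finite. Then $\Gamma$ is infinite by Lemma~\ref{L-bounded}, and topological freeness implies the ICC condition by Proposition~\ref{P-ICC}.

For $n\geq6$ take $E$ from Lemma~\ref{L-Folner} for $\Omega_n$ and $n$, and apply Lemma~\ref{L-tower} to $E$ and $\Omega_n$. Let $W_n\subseteq G$ be the image of the set of $3$-cycles on $E$. For $h\in\Omega_n$, the proportion of $3$-cycles whose support is not contained in $E_h$ is at most $3/n$. By (iii), conjugation by $h$ sends the images of all the others into $W_n$. Hence
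\begin{equation}\label{E-cycles}
|hW_nh^{-1}\triangle W_n|\leq 6|W_n|/n\qquad(h\in\Omega_n).
\end{equation}
As $|W_n|\to\infty$, any weak$^*$ cluster point of the uniform measures on the sets $W_n$ witnesses inner amenability.

Now put $a_n=|W_n|^{-1/2}\sum_{w\in W_n}\lambda_w$ and $u_n=e^{i\theta a_n}$, where $\theta=10^{-3}$. For self-adjoint $b,c\in\sL G$ the identity
\[
e^{ib}-e^{ic}=i\int_0^1e^{itb}(b-c)e^{i(1-t)c}\,dt
\]
shows that $\|e^{ib}-e^{ic}\|_2\leq\|b-c\|_2$. Therefore, for $h\in\Omega_n$, (\ref{E-cycles}) gives
\[
\|\lambda_hu_n\lambda_h^*-u_n\|_2^2\leq\|\lambda_ha_n\lambda_h^*-a_n\|_2^2=\frac{|hW_nh^{-1}\triangle W_n|}{|W_n|}\leq\frac6n.
\]
Since the $u_n$ are unitaries and the $\lambda_h$ span a $\|\cdot\|_2$-dense subspace, it follows that $\|[u_n,b]\|_2\to0$ for every $b\in\sL G$. Finally, $\tau$ restricts to the canonical trace on the group algebra of each subgroup, so Lemma~\ref{L-moment} gives
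\[
\|u_n-\tau(u_n)\|_2^2=1-|\tau(u_n)|^2\geq\theta^2/5
\]
for all $n$. Thus $G$ has property Gamma whenever it is ICC.
\end{proof}

\end{document}
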